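\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{prop}[Theorem]{Proposition}
\newtheorem{lemmaa}{Lemma}
\renewcommand{\thelemmaa}{A.\arabic{lemmaa}}
\numberwithin{equation}{section}
\newcommand{\finishproof}{\hfill $\Box$ \vspace{3mm}}
\newcommand{\R}{{\bf R}}
\newcommand{\T}{{\bf T}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\C}{{\bf C}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cA}{{\cal A}}

\begin{document}

\title{A short proof of the KAM theorem\\ for Gevrey Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short, self-contained proof of Popov's theorem that the Diophantine
invariant tori of a nearly integrable ${\cal G}^\rho$ Hamiltonian form a family
of class ${\cal G}^\rho$ in the angles and ${\cal G}^{\rho(\tau+1)+1}$ in the
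frequency. The family is obtained directly as a series of Newton corrections
multiplied by cut-off functions. No almost analytic extension, canonical
transformation or Whitney extension theorem is needed. The estimates are linear
in the size of the perturbation.
\end{abstract}

\section{\it Gevrey families of KAM tori}

Fix $n\ge2$, $\rho>1$ and $\tau>n-1$, and put $\rho'=\rho(\tau+1)+1$ and
$\T^n=\R^n/2\pi\Z^n$. For a smooth function on $\T^n\times D$, $D\subset\R^n$,
we write
\[
\|f\|_{L_1,L_2}=\sup_{\alpha,\beta}\ \sup_{\T^n\times D}\
\frac{|\partial_\theta^\alpha\partial_I^\beta f|}
{L_1^{|\alpha|}L_2^{|\beta|}\,\alpha!^\rho\,\beta!^\rho}\, .
\]
This norm defines the class ${\cal G}^\rho_{L_1,L_2}$. Replacing $\beta!^\rho$
by $\beta!^{\rho'}$ gives the anisotropic class ${\cal G}^{\rho,\rho'}$. When
one constant $L$ serves for all variables we write $\|f\|_L$. Integer vectors
carry the $\ell^1$ norm and other vectors the Euclidean norm.

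The unperturbed system is a real Hamiltonian $H^0(I)$ on a bounded domain
$D^0\subset\R^n$ whose gradient is a diffeomorphism of $D^0$ onto a domain
$\Omega^0$. The inverse map is $\nabla g^0$, where $g^0$ is the Legendre
transform of $H^0$. We assume that
\begin{equation}\label{H0}
\|H^0\|_{L_0}\le A_0\ \mbox{ on } D^0,\qquad
\|g^0\|_{L_0}\le A_0\ \mbox{ on } \Omega^0 .
\end{equation}
For a domain $D$ with $\overline D\subset D^0$ and for $\kappa>0$, put
$\Omega=\nabla H^0(D)$ and
\[
\Omega_\kappa=\bigl\{\omega\in\Omega:\ {\rm dist}(\omega,\partial\Omega)\ge\kappa,\ \
|\langle\omega,k\rangle|\ge\kappa|k|^{-\tau}\ \mbox{ for } 0\ne k\in\Z^n\bigr\}.
\]
We use the notation $\cL_\omega=\langle\omega,\partial_\theta\rangle$ and
$X_H=J\nabla H$, where $J(x,y)=(y,-x)$.

\begin{Theorem}\label{main}
Let $N=24(n+\tau)+3$. There are constants $\epsilon,A,C>0$, depending only on
$n,\rho,\tau,A_0,L_0$, with the following property. Let $L_2\ge L_1\ge1$,
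$0<\kappa\le L_2^{-1}$, $\Omega_\kappa\neq\emptyset$, and let
$H\in{\cal G}^\rho_{L_1,L_2}(\T^n\times\overline D)$ be real with
\[
\epsilon_H:=\kappa^{-2}\|H-H^0\|_{L_1,L_2}\le\epsilon L_1^{-N}.
\]
Then there is a map
$\overline\Phi=(\overline U,\overline V):\T^n\times\Omega\to\T^n\times D$ of
class ${\cal G}^{\rho,\rho'}$ such that:
\begin{enumerate}
\item[{\rm (i)}] If $\omega\in\Omega_\kappa$, then $\overline\Phi(\cdot,\omega)$
is a Lagrangian embedding of $\T^n$ and
$X_H\circ\overline\Phi(\cdot,\omega)=\cL_\omega\overline\Phi(\cdot,\omega)$.
In particular its image is invariant.
\item[{\rm (ii)}] On $\T^n\times\Omega$, for all $\alpha$ and $\beta$,
\begin{multline*}
\bigl|\partial_\theta^\alpha\partial_\omega^\beta(\overline U-\theta)\bigr|
+\kappa^{-1}\bigl|\partial_\theta^\alpha\partial_\omega^\beta
(\overline V-\nabla g^0(\omega))\bigr|\\
\le A\,(CL_1)^{|\alpha|}\,(CL_1^{\tau+1}\kappa^{-1})^{|\beta|}\,
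\alpha!^\rho\,\beta!^{\rho'}\,L_1^N\epsilon_H .
\end{multline*}
\end{enumerate}
\end{Theorem}

This contains the main theorem of Popov \cite[Theorem 1.1]{Pop}. There
$\kappa\le L_2^{-1-\varsigma}$ with $\varsigma>0$, the exponent $N$ is not
explicit, and (ii) has the larger factor $(L_1^N\epsilon_H)^{1/2}$ in place of
$L_1^N\epsilon_H$. A symplectic normal form and effective stability are deduced
from the theorem in \cite{Pop}; we do not repeat those deductions.

Popov approximates the Hamiltonian by means of an almost analytic extension and
Green's formula. He then iterates the KAM step of P\"oschel \cite{Poe},
composing canonical transformations and inverting a frequency map at each
stage. Finally he estimates the Whitney jet of the limit and extends it by an
anisotropic version of Bruna's theorem \cite{Bru}. This scheme is followed in
\cite{Gom}, and its approximation lemma is used in \cite{HP,Bou2}. Wagener
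\cite{Wag1,Wag2} treats Gevrey regularity through direct and inverse
approximation lemmas, the second paper in the setting of Moser's modifying
terms theorem. Bounemoura and F\'ejoz \cite{BF} avoid analytic approximation and
allow a weaker arithmetic condition, but their theorem concerns a single
frequency.

From \cite{Pop} we keep Moser's strategy \cite{Mos} of analytic approximation,
the sizes of the complex domains, and the truncation of small divisors near
$\Omega_\kappa$, which goes back to Arnold \cite{Arn}. The three stages of the
proof are replaced as follows.

In Sect.~\ref{approx} we approximate by one convolution, as in \cite{Zeh}; see
\cite{Wag2} for earlier Gevrey versions of Zehnder's lemmas. On a strip of
width $s$ we keep the Fourier modes up to order $s^{-\rho/(\rho-1)}$. This
gives the rate $\exp(-cs^{-1/(\rho-1)})$ for which almost analytic extensions
are used in \cite{Pop,HP}.

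In Sects.~\ref{step} and \ref{iter} we apply Newton's method to the embedding
of the torus, following Salamon and Zehnder \cite{SZ} and de la Llave,
Gonz\'alez, Jorba and Villanueva \cite{LGJV}. The corrections are added rather
than composed, and the frequency never moves. Keeping the quadratic part of the
Hamiltonian out of the perturbation gives the linear bound, as in the analytic
case \cite{Vil,Bou1}.

In Sect.~\ref{sum} we multiply each correction by a classical cut-off function
\cite[Sects.~1.3--1.4]{Hor}, chosen so that its derivatives obey the same bounds
as the Cauchy estimates give for the correction. The sum is then defined for
all frequencies, and a single estimate gives its regularity, with the exact
index $\rho'$. For explicit extensions in the $C^\infty$ class see \cite{CG}.

Thus the tools are known, and our contribution is to combine them into a short
proof of the full theorem. None of the cited results is used as an input. The
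two elementary facts about Gevrey functions that we need are proved in the
Appendix.

\section{\it The frequency as a parameter}\label{param}

For a set $Z\subset\R^q$, let $Z_h$ be its open $h$-neighborhood in $\R^q$. In
this section, up to Theorem \ref{mainpar}, the letter $C$ denotes constants
depending only on $n,\rho,\tau,A_0,L_0$. Put $\Gamma=\kappa^{-1}\Omega_\kappa$.
This set is compact, $\Gamma_1\subset\kappa^{-1}\Omega$, and
\begin{equation}\label{dioph}
|\langle w,k\rangle|\ge|k|^{-\tau}\qquad(w\in\Gamma,\ 0\ne k\in\Z^n).
\end{equation}
Let $p(w)=\nabla g^0(\kappa w)$. Fix $r=r(n,\rho,A_0,L_0)\in(0,1/2]$ with
$r\sup|\nabla^2H^0|\le1/2$. Then
\begin{equation}\label{inD}
p(w)+\kappa y\in D\qquad(w\in\Gamma_{1/2},\ |y|<r).
\end{equation}
Otherwise the segment from $p(w)$ to $p(w)+\kappa y$ would have a first point
$I$ on $\partial D\subset D^0$. We would have
$|\nabla H^0(I)-\kappa w|<\kappa/2$, hence $\nabla H^0(I)\in\nabla H^0(D)$,
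contradicting injectivity.

Apply Lemma \ref{cut} with $Z=\{0\}\times\Gamma$, $h=r$, $m=1$, $\nu=\rho$. It
gives a function $\chi(y,w)$ supported in $\{|y|<r\}\times\Gamma_{1/2}$, equal
to $1$ on $\{|y|<r/4\}\times\Gamma$, with $\|\chi\|_C\le C$. Define, for all
$y,w\in\R^n$ and $x\in\T^n$,
\begin{align*}
B(y,w)&=\chi(y,w)\int_0^1(1-t)\,\nabla^2H^0(p(w)+t\kappa y)\,dt,\\
P(x,y,w)&=\chi(y,w)\,\kappa^{-2}(H-H^0)(x,p(w)+\kappa y),
\end{align*}
and
\begin{equation}\label{F}
F(x,y;w)=\langle w,y\rangle+\langle B(y,w)y,y\rangle+P(x,y,w).
\end{equation}
By Taylor's formula,
\begin{equation}\label{FH}
F(x,y;w)=\kappa^{-2}\bigl(H(x,p(w)+\kappa y)-H^0(p(w))\bigr)
\qquad(w\in\Gamma,\ |y|<r/4).
\end{equation}

Since $\kappa\le\kappa L_2\le1$, the derivatives of order $l\ge1$ of
$p(w)+t\kappa y$ and of $L_2(p(w)+\kappa y)$ with respect to $(y,w)$ are bounded
by $C^l\,l!^\rho$. Apply Lemma \ref{comp} to $\nabla^2H^0$ and to the function
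$(\xi,\zeta)\mapsto\kappa^{-2}(H-H^0)(\xi/L_1,\zeta/L_2)$, whose norm
$\|\cdot\|_1$ is $\epsilon_H$. With the Leibniz formula this gives
$\|B\|_C\le C$ and $\|P\|_{CL_1}\le C\epsilon_H$. Moreover
$B(0,w)^{-1}=2\nabla^2g^0(\kappa w)$ on $\Gamma$. Using
$(\alpha+\gamma)!\le2^{|\alpha+\gamma|}\alpha!\,\gamma!$ we conclude that
\begin{equation}\label{hyp}
\|\partial^\gamma B\|_L\le A_1,\quad \|\partial^\gamma P\|_L\le\varepsilon
\quad(|\gamma|\le3),\qquad |B(0,w)^{-1}|\le A_1\quad(w\in\Gamma),
\end{equation}
where
\begin{equation}\label{values}
A_1=C,\qquad L=CL_1\ge1,\qquad \varepsilon=CL_1^3\epsilon_H .
\end{equation}

\begin{Theorem}\label{mainpar}
There are $\epsilon_1,A,C>0$, depending only on $n,\rho,\tau,A_1$, with the
following property. Let $\Gamma\ne\emptyset$ be a compact set satisfying
{\rm(\ref{dioph})}. Let $F$ be a real Hamiltonian of the form {\rm(\ref{F})},
with $B$ symmetric, satisfying {\rm(\ref{hyp})} with $L\ge1$ and
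$L^{N-3}\varepsilon\le\epsilon_1$. Then there is a smooth map
$u:\T^n\times\R^n\to\R^{2n}$, vanishing for $w\notin\Gamma_{1/2}$, such that:
\begin{enumerate}
\item[{\rm (i)}] For $w\in\Gamma$, the map $K(\theta)=(\theta,0)+u(\theta,w)$ is
a Lagrangian embedding and $J\nabla F(K;w)=\cL_wK$, where $\nabla$ is the
gradient in $(x,y)$.
\item[{\rm (ii)}]
$|\partial_\theta^\alpha\partial_w^\beta u|\le
A\,(CL)^{|\alpha|}(CL^{\tau+1})^{|\beta|}\,\alpha!^\rho\beta!^{\rho'}\,
L^{N-3}\varepsilon$\ \ for all $\alpha,\beta$.
\end{enumerate}
\end{Theorem}

\section{\it Proof of Theorem \ref{mainpar}}

From now on $C$ denotes constants depending only on $n,\rho,\tau,A_1$. We
assume $\varepsilon\le1$. A function on a complex domain is called real
analytic if it is holomorphic and real at real points. For $j\ge0$ put
\begin{equation}\label{scales}
m_j=(3/2)^j,\qquad \lambda_j=aLm_j^\rho,\qquad
s_j=\sum_{i\ge j}\frac{m_i}{\lambda_i}=b\,\frac{m_j}{\lambda_j},\qquad
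h_j=\tfrac12\lambda_j^{-\tau-1}.
\end{equation}
Here $b=(1-(2/3)^{\rho-1})^{-1}$, and $a=a(n,\rho)\ge1$ is fixed in the next
proposition. At step $j$ the error will be of order $e^{-m_j}$, Fourier series
will be cut at $\lambda_j$, and $s_j$ and $h_j\le s_j$ will be the widths of the
complex domains in $\theta$ and $w$.

\subsection{\it Approximation by entire functions}\label{approx}

Fix a real Schwartz function $\varphi$ on $\R^{3n}$ whose Fourier transform has
compact support and equals $1$ on the unit ball. Write
$\varphi_\lambda(z)=\lambda^{3n}\varphi(\lambda z)$. For bounded $f$ on
$\R^{3n}$ set $f_j=f*\varphi_{\lambda_j}$. This function is entire, is real on
$\R^{3n}$ if $f$ is, and has the periods of $f$. If $\|f\|_L<\infty$, then
$\partial^\gamma f_j=(\partial^\gamma f)_j\to\partial^\gamma f$ uniformly on
$\R^{3n}$. Let
\[
\Sigma_j=\{z\in\C^{3n}:\ |{\rm Im}\,z|<3ns_j\}.
\]

\begin{prop}\label{approxprop}
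If $a=a(n,\rho)$ is large enough, then on $\Sigma_j$
\[
|f_{j+1}-f_j|\le e^{-2m_j}\|f\|_L,\qquad |f_j|\le C\|f\|_L .
\]
\end{prop}

\noindent{\em Proof.}
In this proof $C$ depends only on $n$ and $\rho$, and not on $a$. We have
$f_{j+1}-f_j=f*\psi_{\lambda_j}$, where $\psi=\varphi_{(3/2)^\rho}-\varphi$, and
$\widehat\psi$ has compact support in $\{|\xi|\ge1\}$. For $k\ge1$ let
$\psi^{(k)}$ have Fourier transform $|\xi|^{-2k}\widehat\psi(\xi)$. Then
\[
f_{j+1}-f_j=\lambda_j^{-2k}\,\bigl((-\Delta)^kf\bigr)*\psi^{(k)}_{\lambda_j}.
\]
For real $\eta$, the Fourier transform of $\psi^{(k)}(\cdot+i\eta)$ is
$e^{-\langle\eta,\xi\rangle}|\xi|^{-2k}\widehat\psi(\xi)$. Its support is fixed
and its $C^{3n+1}$ norm is at most $e^{C(k+|\eta|)}$. Hence
$\|\psi^{(k)}(\cdot+i\eta)\|_{L^1}\le e^{C(k+|\eta|)}$. Also
$|\Delta^kf|\le(CLk^\rho)^{2k}\|f\|_L$. On $\Sigma_j$ we have
$\lambda_j|{\rm Im}\,z|\le Cm_j$. Taking $k=\lceil m_j\rceil\le2m_j$, we obtain
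there
\[
|f_{j+1}-f_j|\le(CLk^\rho/\lambda_j)^{2k}e^{Ck}\|f\|_L\le(C/a)^{2k}\|f\|_L .
\]
This gives the first bound for large $a$. Since $\lambda_0s_0=b$, we have
$|f_0|\le C\sup|f|$ on $\Sigma_0$. The strips decrease, so the second bound
follows by summation.
\finishproof

Set $F_j=\langle w,y\rangle+\langle B_jy,y\rangle+P_j$, where
$\langle\cdot,\cdot\rangle$ is extended bilinearly. Apply the proposition to the
derivatives of $B$ and $P$ of order at most three. For $(x,y,w)\in\Sigma_j$ with
$|y|\le1$, and for $w_0\in\Gamma$, we get
\begin{align}
|\nabla^2F_j|+|\nabla^3F_j|&\le C,\label{F1}\\
|\nabla F_{j+1}-\nabla F_j|&\le C(|y|+\varepsilon)e^{-2m_j},\label{F2}\\
|\partial_y^2F_j-2B(0,w_0)|&\le C\bigl(|y|+|w-w_0|+\varepsilon+e^{-2m_j}\bigr).
\label{F3}
\end{align}
For (\ref{F3}) we used the convexity of $\Sigma_j$ and the bound
$|B_j-B|\le Ce^{-2m_j}$ at real points.

\subsection{\it The Newton step}\label{step}

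Let $|\cdot|_j$ be the sup-norm on
\[
W_j=\{(\theta,w)\in\C^n/2\pi\Z^n\times\C^n:\
\max_l|{\rm Im}\,\theta_l|<s_j,\ \ {\rm dist}(w,\Gamma)<h_j\}.
\]
We write $\cL=\langle w,\partial_\theta\rangle$. A prime denotes the Jacobian
matrix in $\theta$, and $d$ the differential in $(\theta,w)$. Fix $j$ and put
$\mu_j=\lambda_j^{n+\tau}$. For
$f=\sum\hat f_k(w)e^{i\langle k,\theta\rangle}$ define
\[
[f]=\hat f_0,\qquad
Gf=\sum_{0<|k|\le\lambda_j}\frac{\hat f_k(w)}{i\langle k,w\rangle}\,
e^{i\langle k,\theta\rangle},\qquad
Rf=\sum_{|k|>\lambda_j}\hat f_k(w)\,e^{i\langle k,\theta\rangle}.
\]
Then $\cL Gf=G\cL f=f-[f]-Rf$.

\begin{lemma}\label{small}
The operator $G$ preserves real analyticity on $W_j$ and on $W_{j+1}$, and
\begin{gather*}
|Gf|_l+|\cL Gf|_l\le C\mu_j|f|_l\qquad(l=j,\,j+1),\\
|df|_{j+1}\le C\mu_j|f|_j,\qquad |Rf|_{j+1}\le C\mu_je^{-m_j}|f|_j .
\end{gather*}
\end{lemma}

\noindent{\em Proof.}
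On $W_j$, for $0<|k|\le\lambda_j$, (\ref{dioph}) gives
$|\langle k,w\rangle|\ge\lambda_j^{-\tau}-\lambda_jh_j=\lambda_j^{-\tau}/2$.
There are at most $C\lambda_j^n$ such $k$. Since
$|\hat f_k|\le|f|_l\,e^{-s_l|k|}$, each Fourier term of $f$ is bounded by
$|f|_l$ on $W_l$. This proves the assertions about $G$. The second inequality is
Cauchy's, because $s_j-s_{j+1}$ and $h_j-h_{j+1}$ are at least
$h_j/3\ge1/(6\mu_j)$. Finally,
\[
|Rf|_{j+1}\le|f|_j\sum_{|k|>\lambda_j}e^{-|k|m_j/\lambda_j}
\le C\lambda_j^ne^{-m_j}|f|_j . \tag*{$\Box$}
\]

Let $u$ be real analytic on $W_j$ with $|u|_j+|du|_j\le1$, and put
$K=(U,V)=(\theta,0)+u$. The segment from a point of $W_j$ to its real part lies
in $W_j$, so $|{\rm Im}\,u|\le|{\rm Im}\,(\theta,w)|<\sqrt{n+1}\,s_j$. Therefore
\begin{equation}\label{range}
(K(\theta,w),w)\in\Sigma_j\quad\mbox{and}\quad|V(\theta,w)|\le1
\qquad\mbox{on } W_j,
\end{equation}
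and (\ref{F1})--(\ref{F3}) apply along $K$. We introduce the error, its
linearization, and the pull-back of the symplectic form:
\[
E=E_j(u)=J\nabla F_j(K;w)-\cL K,\qquad
\cA z=J\nabla^2F_j(K;w)\,z-\cL z,\qquad
\Xi=K'^{\,T}JK'.
\]
Superscripts $x$ and $y$ denote the two halves of a vector in $\C^{2n}$.

\begin{prop}\label{newton}
There is $c=c(n,\rho,\tau,A_1)\in(0,1/4]$ such that the following holds. If
\[
\varepsilon+m_j^{-1}+|u|_j+|du|_j\le c\qquad\mbox{and}\qquad
\sigma:=|E|_j\le e^{-m_j},
\]
then there is a real analytic $v$ on $W_j$ with
\[
|v|_j\le C\mu_j^2\sigma,\qquad |E+\cA v|_{j+1}\le C\mu_j^4e^{-m_j}\sigma .
\]
Moreover $|\Xi|_{j+1}\le C\mu_j^2e^{-m_j}$.
\end{prop}

\noindent{\em Proof.} We write $\mu=\mu_j$ and $m=m_j$.

\medskip
\noindent{\em 1. The torus is almost Lagrangian.}
Differentiating the definition of $E$ gives $\cA K'=E'$. Since $\nabla^2F_j$ is
symmetric and $J^T=J^{-1}=-J$, it follows that for every $z$
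\begin{equation}\label{key}
K'^{\,T}J\cA z=-\cL(K'^{\,T}Jz)-E'^{\,T}Jz .
\end{equation}
Taking $z=K'$ we get $\cL\Xi=-K'^{\,T}JE'-E'^{\,T}JK'$. The entries of $\Xi$ are
$\partial_{\theta_l}\langle V,\partial_{\theta_k}U\rangle-
\partial_{\theta_k}\langle V,\partial_{\theta_l}U\rangle$. Hence $[\Xi]=0$ and
$\Xi=G\cL\Xi+R\Xi$. As $|\Xi|_j\le C$, Lemma \ref{small} yields
\begin{equation}\label{Xi}
|E'|_{j+1}+|\cL\Xi|_{j+1}\le C\mu\sigma,\qquad
|\Xi|_{j+1}\le C\mu^2\sigma+C\mu e^{-m}\le C\mu^2e^{-m}.
\end{equation}

\noindent{\em 2. The correction.}
Put
\[
Y=(U'^{\,T})^{-1},\qquad S=Y^T\,\partial_y^2F_j(K;w)\,Y,\qquad f=K'^{\,T}JE .
\]
Since $f=-\nabla_\theta\bigl(F_j(K;w)\bigr)-\Xi w$, we have $[f]=0$. Given $w$,
choose $w_0\in\Gamma$ with $|w-w_0|<h_j\le m^{-1}$. By (\ref{F3}),
$|S-2B(0,w_0)|\le Cc$. So for small $c$, (\ref{hyp}) shows that $[S]$ is
invertible and $|[S]^{-1}|\le C$. Define in turn
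\begin{align*}
\eta&=Gf-[S]^{-1}\,[\,Y^TE^x+SGf\,],& g&=Y^TE^x+S\eta,\\
\xi&=Gg,& v&=K'\xi+(0,Y\eta).
\end{align*}
Then $[g]=0$, so $\cL\eta=f-Rf$ and $\cL\xi=g-Rg$. By Lemma \ref{small},
\begin{equation}\label{sizes}
|f|_j\le C\sigma,\qquad |\eta|_j+|g|_j\le C\mu\sigma,\qquad
|\xi|_j+|\cL\xi|_j+|v|_j\le C\mu^2\sigma .
\end{equation}

\noindent{\em 3. The remaining error.}
Let $\widetilde E=E+\cA v$. We have $\cA(K'\xi)=E'\xi-K'\cL\xi$, and the
$x$-component of $\cA(0,Y\eta)$ is $U'S\eta$. Hence
\[
\widetilde E^x=U'(g-\cL\xi)+(E'\xi)^x=U'Rg+(E'\xi)^x .
\]
Next, $K'^{\,T}Jv=\Xi\xi+\eta$, so (\ref{key}) gives
\[
U'^{\,T}\widetilde E^y-V'^{\,T}\widetilde E^x=K'^{\,T}J\widetilde E
=Rf-(\cL\Xi)\xi-\Xi\,\cL\xi-E'^{\,T}Jv .
\]
By (\ref{Xi}), (\ref{sizes}), Lemma \ref{small} and $\sigma\le e^{-m}$, every
term on the right of these two identities is at most $C\mu^4e^{-m}\sigma$ on
$W_{j+1}$. Since $Y$ and $V'$ are bounded, the same holds for $\widetilde E$.
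\finishproof

\subsection{\it Choice of the first index and iteration}\label{iter}

Let $M>1$ be a large constant. The constants $C$ in this subsection do not
depend on it. Let $j_0$ be the least index with
$m_{j_0}\ge16(n+\tau)\ln L+M$. Then $e^{m_{j_0}}\le e^{3M/2}L^{N-3}$. For
$j\ge j_0$ we have $L^{4(n+\tau)}\le e^{m_j/4}$, and so
\begin{equation}\label{absorb}
\mu_j^4e^{-m_j/2}\le(am_j^\rho)^{4(n+\tau)}e^{-m_j/4}\longrightarrow0
\qquad\mbox{as } M\to\infty,
\end{equation}
uniformly in $L$ and $j\ge j_0$.

We start from $u_{j_0}=0$. Its error is $J\nabla P_{j_0}(\theta,0,w)$, which is
bounded on $W_{j_0}$ by $C_0\varepsilon$, with
$C_0=C_0(n,\rho)\ge1$. Put
\begin{equation}\label{delta}
\delta=C_0\,\varepsilon\,e^{m_{j_0}}\le C_0\,e^{3M/2}L^{N-3}\varepsilon .
\end{equation}
Once $M$ is fixed, we choose $\epsilon_1$ so that $\delta\le1$.

\begin{prop}\label{iterprop}
If $M=M(n,\rho,\tau,A_1)$ is large enough, there are real analytic maps $v_j$ on
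$W_j$, $j\ge j_0$, such that, with $u_j=\sum_{j_0\le i<j}v_i$,
\[
|E_j(u_j)|_j\le\delta e^{-m_j},\qquad
|v_j|_j+|dv_j|_{j+1}\le\delta e^{-m_j/2}.
\]
\end{prop}

\noindent{\em Proof.}
The first inequality holds for $j=j_0$. Assume it for some $j$, and assume the
second for all smaller indices. Take $M$ so large that
\[
e^{-M}+M^{-1}+\sum_{i\ge j_0}e^{-m_i/2}\le c .
\]
Since $\varepsilon\le\delta e^{-M}$, Proposition \ref{newton} applies to
$u=u_j$. Let $v_j$ be the map it provides. By Lemma \ref{small} and
(\ref{absorb}), for large $M$,
\[
|v_j|_j+|dv_j|_{j+1}\le C\mu_j^3\delta e^{-m_j}\le\delta e^{-m_j/2}.
\]
In particular $|u_j+tv_j|_{j+1}+|d(u_j+tv_j)|_{j+1}\le c\delta$ for
$0\le t\le1$, so these maps satisfy (\ref{range}) with $j+1$ in place of $j$.
With $K$, $E$ and $\cA$ attached to $u_j$, we have
\begin{align*}
E_{j+1}(u_{j+1})=(E+\cA v_j)
&+J\bigl(\nabla F_j(K+v_j)-\nabla F_j(K)-\nabla^2F_j(K)v_j\bigr)\\
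&+J(\nabla F_{j+1}-\nabla F_j)(K+v_j).
\end{align*}
We bound the three terms by Proposition \ref{newton}, by (\ref{F1}) and Taylor's
formula, and by (\ref{F2}), respectively. Using (\ref{absorb}) again,
\begin{align*}
|E_{j+1}(u_{j+1})|_{j+1}
&\le C\bigl(\mu_j^4\delta+\mu_j^4\delta^2+\delta+\varepsilon\bigr)e^{-2m_j}\\
&\le C\mu_j^4\delta e^{-2m_j}\le\delta e^{-3m_j/2}=\delta e^{-m_{j+1}}.
\tag*{$\Box$}
\end{align*}

\subsection{\it Summation and Gevrey estimates}\label{sum}

The constant $M$ is now fixed. Let $\chi_j(w)$ be given by Lemma \ref{cut} with
$Z=\Gamma$, $h=h_j$, $m=m_j$ and $\nu=\rho'$. For $(\theta,w)\in\T^n\times\R^n$
we define
\begin{equation}\label{series}
u(\theta,w)=\sum_{j\ge j_0}\chi_j(w)\,v_j(\theta,w).
\end{equation}
Each term, extended by zero, is smooth and vanishes for $w\notin\Gamma_{1/2}$.
By (\ref{scales}),
\[
s_j^{-1}\le CL\,m_j^{\rho-1},\qquad h_j^{-1}\le CL^{\tau+1}m_j^{\rho'-1}.
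\]
Lemma \ref{cut} therefore gives
\[
|\partial_w^\beta\chi_j|\le\bigl(CL^{\tau+1}(m_j+|\beta|)^{\rho'}\bigr)^{|\beta|}.
\]
On $\T^n\times{\rm supp}\,\chi_j$, Cauchy's inequality gives
\[
|\partial_\theta^\alpha\partial_w^\beta v_j|\le\delta e^{-m_j/2}\,
\bigl(CL\,|\alpha|\,m_j^{\rho-1}\bigr)^{|\alpha|}
\bigl(CL^{\tau+1}|\beta|\,m_j^{\rho'-1}\bigr)^{|\beta|}.
\]
By the Leibniz formula,
\[
|\partial_\theta^\alpha\partial_w^\beta(\chi_jv_j)|\le\delta e^{-m_j/2}\,
\bigl(CL(m_j+|\alpha|)^{\rho}\bigr)^{|\alpha|}
\bigl(CL^{\tau+1}(m_j+|\beta|)^{\rho'}\bigr)^{|\beta|}.
\]
Now use $(m+k)^k\le t^{-k}k!\,e^{t(m+k)}$ with $t=1/(8\rho')$, for $k=|\alpha|$
and $k=|\beta|$. Since $t(\rho+\rho')\le1/4$ and
$|\alpha|!\le n^{|\alpha|}\alpha!$, we obtain
\[
|\partial_\theta^\alpha\partial_w^\beta(\chi_jv_j)|\le\delta e^{-m_j/4}\,
(CL)^{|\alpha|}(CL^{\tau+1})^{|\beta|}\,\alpha!^\rho\,\beta!^{\rho'}.
\]
Thus (\ref{series}) converges with all its derivatives. Summing over $j$ and
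using (\ref{delta}) proves (ii).

Let $w\in\Gamma$. Then $\chi_j(w)=1$ for all $j$, so
$u_j(\cdot,w)\to u(\cdot,w)$ in $C^1(\T^n)$. Also $\nabla F_j\to\nabla F$
uniformly at real points with $|y|\le1$. As $E_j(u_j)\to0$, the limit
$K=(U,V)$ satisfies $J\nabla F(K;w)=\cL_wK$. Since
$|U'-{\rm Id}|\le c\le1/4$, the map $U$ is a diffeomorphism of $\T^n$, and $K$ is
an embedding. The last assertion of Proposition \ref{newton}, with
(\ref{absorb}), gives $K'^{\,T}JK'=0$ in the limit, so $K$ is Lagrangian. This
proves (i).
\finishproof

\section{\it Proof of Theorem \ref{main}}

Let $F$ be the Hamiltonian constructed in Sect.~\ref{param}. By (\ref{values}),
$L^{N-3}\varepsilon\le CL_1^N\epsilon_H\le C\epsilon$, with $C$ depending only on
$n,\rho,\tau,A_0,L_0$. For small $\epsilon$, Theorem \ref{mainpar} thus provides
a map $u=(u^x,u^y)$ with $|u|<r/4$. For $\omega\in\Omega$ set
\[
\overline U(\theta,\omega)=\theta+u^x(\theta,\omega/\kappa),\qquad
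\overline V(\theta,\omega)=\nabla g^0(\omega)+\kappa\,u^y(\theta,\omega/\kappa).
\]
If $\omega/\kappa\in\Gamma_{1/2}$, then $\overline V\in D$ by (\ref{inD}).
Otherwise $\overline V=\nabla g^0(\omega)\in D$. Estimate (ii) is Theorem
\ref{mainpar}(ii) after rescaling. Together with (\ref{H0}), it shows that
$\overline\Phi\in{\cal G}^{\rho,\rho'}$.

If $\omega=\kappa w\in\Omega_\kappa$, then (\ref{FH}) and Theorem
\ref{mainpar}(i) give
\[
\partial_IH(\overline\Phi)=\kappa\,\partial_yF(K;w)=\cL_\omega\overline U,\qquad
-\partial_\theta H(\overline\Phi)=-\kappa^2\partial_xF(K;w)=\cL_\omega\overline V .
\]
The map $(x,y)\mapsto(x,p(w)+\kappa y)$ multiplies the symplectic form by
$\kappa$. Hence $\overline\Phi(\cdot,\omega)$, like $K$, is a Lagrangian
embedding.
\finishproof

\section*{Appendix}

Both lemmas are classical. For the first, compare
\cite[Theorems 1.3.5 and 1.4.2]{Hor}.

\begin{lemmaa}\label{cut}
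Let $Z\subset\R^q$ be compact, and let $h>0$, $m\ge1$, $\nu>1$. There is a smooth
function $\chi$, equal to $1$ on $Z_{h/4}$ and to $0$ outside $Z_{3h/4}$, such
that for all $\beta$
\[
|\partial^\beta\chi|\le\bigl(Ch^{-1}m^{1-\nu}(m+|\beta|)^\nu\bigr)^{|\beta|},
\qquad C=C(q,\nu).
\]
\end{lemmaa}

\noindent{\em Proof.}
The numbers $r_i=\frac14(\nu-1)\,h\,m^{\nu-1}(m+i)^{-\nu}$, $i\ge1$, have sum at
most $h/4$. Fix a smooth probability density $\phi$ supported in the unit ball,
and put $\phi_i=r_i^{-q}\phi(\cdot/r_i)$. The functions
${\bf 1}_{Z_{h/2}}*\phi_1*\cdots*\phi_l$ take values in $[0,1]$, equal $1$ on
$Z_{h/4}$, and vanish outside $Z_{3h/4}$. For $l\ge|\beta|$, put one derivative
on each of $\phi_1,\dots,\phi_{|\beta|}$. This bounds the derivative
$\partial^\beta$ by $C^{|\beta|}/(r_1\cdots r_{|\beta|})$. By Ascoli's theorem a
subsequence converges in $C^\infty$, and its limit is the required function.
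\finishproof

\begin{lemmaa}\label{comp}
Suppose that $\|f\|_{C_1}<\infty$ and that $\phi$ is a smooth map into the domain
of $f$ with $|\partial^\alpha\phi|\le C_1^{|\alpha|}\alpha!^\rho$ for
$\alpha\neq0$. Then $\|f\circ\phi\|_C\le\|f\|_{C_1}$, where $C$ depends only on
$C_1$, $\rho$ and the dimensions.
\end{lemmaa}

\noindent{\em Proof.}
Normalize $\|f\|_{C_1}=1$. For $l\ge1$, the differentials $d^lf$ and $d^l\phi$
have norm at most $C_2^l\,l!^\rho$, for some $C_2\ge1$. By Fa\`a di Bruno's
formula, $d^l(f\circ\phi)/l!$ is a sum of $2^{l-1}$ terms, one for each ordered
decomposition $l=l_1+\dots+l_k$ into positive integers. Each term has norm at
most $C_2^{2l}(k!\,l_1!\cdots l_k!)^{\rho-1}$. There are $l!/(l_1!\cdots l_k!)$
ways to put $l$ objects into boxes of sizes $l_1,\dots,l_k$. This number is at
least $k!$, since the first $k$ objects can be put one in each box in any order.
Hence $|d^l(f\circ\phi)|\le(2C_2^2)^l\,l!^\rho$, and the lemma follows.
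\finishproof

\end{document}
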